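\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\grad}{\mathrm{grad\,}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\scal}[1]{\langle{#1}\rangle}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{Invariant measures with prescribed asymptotic Maslov index\\
by concatenation of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{abstract}
Consider a time-periodic electro-magnetic Lagrangian on a closed manifold with
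finite fundamental group. Abbondandolo and Figalli have shown that each
$r\geq 0$ is the asymptotic Maslov index of an invariant measure which is a
narrow limit of contractible closed orbits and has action at most $C(1+r^2)$.
We give a simpler proof, which uses neither Sullivan's theorem on the homology
of the free loop space nor Gromov's length estimate. The cycles needed for the
minimax are concatenations of finitely many fixed families of loops. They are
detected by an eigenvalue of the map which runs every loop twice.
\end{abstract}

\section*{Introduction}

The asymptotic Maslov index $\hat\mu(\eta)$ of an invariant measure $\eta$ of
a Hamiltonian system is the mean speed at which the linearized flow turns
Lagrangian subspaces. It goes back to Ruelle \cite{rue85}, who proved its
continuity in $\eta$, and it was studied on more general symplectic manifolds
by Contreras, Gambaudo, Iturriaga and Paternain \cite{cgip03}. For a convex
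Lagrangian system, the index theorem of Duistermaat \cite{dui76} identifies it
with the mean number of conjugate points per unit time.

This paper concerns the electro-magnetic Lagrangians
\begin{equation}
\label{lag}
L(t,q,v)=\frac12 |v|^2+\scal{A(t,q),v}-V(t,q)
\end{equation}
on a closed connected Riemannian manifold $M$ of dimension $n\geq 1$. The
vector field $A$ and the function $V$ are smooth and have period one in $t$.
The main theorem of Abbondandolo and Figalli \cite[Theorem 6.1]{af08} says
that if $\pi_1(M)$ is finite, then each $r\geq 0$ is the asymptotic Maslov
index of
\begin{enumerate}
\item a contractible closed orbit with integer period, or
\item a narrow limit of contractible closed orbits whose minimal periods
diverge,
\end{enumerate}
and that some invariant measure with index $r$ has action at most $C(1+r^2)$.
The full statement is Theorem \ref{main} below.

The difficulty is to find non-trivial cycles in the space of $k$-periodic
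loops whose dimension is about $rk$ and whose mean action stays bounded as
$k\to\infty$. In \cite{af08} this rests on two theorems. The first, which
Sullivan \cite{sul75} derived from his theory of minimal models, provides
homology classes of the free loop space in infinitely many degrees. The
second, due to Gromov \cite{gro78}, represents every class of degree $d$ by
loops of length $O(d)$. The loops are then reparametrized in order to bound
their speed, and the minimax levels for different periods are compared.

Here we write the cycles down. We concatenate finitely many fixed cycles of
based loops, repeating the last one $h$ times. The bound on the speed is then
evident, and one only has to show that the result is non-trivial in the
\emph{free} loop space. For this we use the doubling map
$\gamma(t)\mapsto\gamma(2t)$. In the based loop space, a suitable concatenation
of $N$ cycles is detected by a cohomology class on which doubling acts by
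$2^N$, and this eigenvalue does not occur in any lower degree. The
obstructions to extending the class to the free loop space come from lower
degrees, so they vanish.

The only topological input beyond the K\"unneth formula is the Serre spectral
sequence. On the analytic side we quote two general results which are also
used in \cite{af08}: the homological minimax theorem, and Duistermaat's
theorem, which serves only to translate the definition of $\hat\mu$. A count
of codimensions takes the place of the Conley-Zehnder index and its iteration
inequality. The proof also gives a little more: in \emph{every} period $k$
there is a contractible orbit with mean action at most $C(1+r^2)$ and
asymptotic Maslov index within $C/k$ of $r$.

Several ingredients are borrowed. The general scheme, a minimax followed by a
narrow limit, and the linear bound for the index in terms of the velocity come
from \cite{af08}. The continuity of $\hat\mu$ is proved along the lines of
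\cite{rue85}. Our cohomology classes correspond to those which Sullivan found
in the minimal model. Pontryagin powers were used by Schwarz \cite{sch58} to
obtain linear length bounds for geodesics with fixed end-points; see also
\cite{bcrs24}. The eigenvalues of the iteration maps underlie the weight
decomposition of Burghelea, Fiedorowicz and Gajda \cite{bfg91}. Lemmas
\ref{hopf} and \ref{even} are classical, see \cite{cs52,mm65}, and we include
direct proofs. Our contribution is the eigenvalue argument which carries
Schwarz's construction over to free loops, and the resulting short proof of
the theorem.

\section{The asymptotic Maslov index and the Morse index}

In this section we establish the properties of $\hat\mu$ that we need. Set
$\T=\R/\Z$. There is a constant $c_0$ such that
\begin{equation}
\label{quad}
\tfrac14|v|^2-c_0\leq L(t,q,v)\leq |v|^2+c_0 .
\end{equation}
In the Euler-Lagrange equation
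$\nabla_t\dot\gamma=(\nabla A^*-\nabla A)\dot\gamma-\partial_tA-\grad V$, the
first term on the right is orthogonal to $\dot\gamma$. Hence solutions satisfy
\begin{equation}
\label{lip}
\bigl|\,|\dot\gamma(t)|-|\dot\gamma(s)|\,\bigr|\leq c_1|t-s|,
\end{equation}
and they define a complete flow $\phi$ on $\T\times TM$.

Let $z=(s,q,v)\in\T\times TM$, let $\gamma$ be the solution with $\gamma(s)=q$,
$\dot\gamma(s)=v$, and let $T>0$. On the $W^{1,2}$ vector fields along
$\gamma|_{[s,s+T]}$ which vanish at both ends, the second variation of the
action has the form
\[
Q(\xi)=\int_s^{s+T}\Bigl(|\nabla_t\xi|^2+2\scal{\nabla_\xi A,\nabla_t\xi}
+S(\xi,\xi)\Bigr)\,dt .
\]
Here $S$ collects the curvature terms and the second derivatives of $A$ and
$V$, and $|S|\leq c_2(1+|\dot\gamma|^2)$. Let $i_T(z)$ be the Morse index of
$Q$. We shall repeatedly use the fact that restricting a quadratic form to a
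subspace of codimension $j$ lowers its index by a number between $0$ and $j$.

\begin{lem}
\label{index}
For all $T,T'>0$:
\begin{enumerate}
\item $i_T(s,q,v)\leq c(T)(1+|v|)$ for some constant $c(T)$;
\item $0\leq i_{T+T'}-i_T-i_{T'}\circ\phi_T\leq n$;
\item $i_T$ is lower semi-continuous, and $f_T\leq i_T\leq f_T+n$ for some
continuous function $f_T\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (\ref{lip}), we have
$Q(\xi)\geq\frac12\int(|\nabla_t\xi|^2-\rho^2|\xi|^2)\,dt$ with
$\rho=c_3(T)(1+|v|)$. Divide $[s,s+T]$ by $\lfloor\rho T\rfloor$ points into
intervals shorter than $1/\rho$. By the Poincar\'e inequality, $Q$ is
non-negative on the fields which vanish at these points. So $i_T\leq n\rho T$.

(ii) The fields on $[s,s+T+T']$ which also vanish at $s+T$ form a subspace of
codimension $n$. On it, the second variation is the direct sum of the second
variations on the two subintervals.

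(iii) In a parallel orthonormal frame, $Q$ becomes a form on
$W^{1,2}_0([0,T],\R^n)$ which is a compact perturbation of a coercive form and
depends continuously on $z$. Its kernel consists of Jacobi fields vanishing at
the initial time, so it has dimension at most $n$. Thus each $z$ has a
neighborhood on which $i_T(z)\leq i_T\leq i_T(z)+n$. Patching the constants
$i_T(z)$ by a partition of unity gives $f_T$.
\end{proof}

Let $\eta$ be a $\phi$-invariant probability measure whose action
$\A(\eta):=\int L\,d\eta$ is finite. By (\ref{quad}), this means that its
second moment $\int|v|^2\,d\eta$ is finite, and then $i_T$ is integrable. Let
$\mu_T(z)$ be the Maslov index, relative to the vertical, of the evolution of
the vertical subspace under the linearized Hamiltonian flow during time $T$,
normalized as in \cite{af08}. Duistermaat's theorem \cite{dui76} gives
$|\mu_T-i_T|\leq n$. Hence the \emph{asymptotic Maslov index} of $\eta$ is
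\[
\hat\mu(\eta):=\lim_{T\to+\infty}\frac1T\int\mu_T\,d\eta
=\lim_{T\to+\infty}\frac1T\int i_T\,d\eta .
\]
The limit exists because $T\mapsto\int i_T\,d\eta$ is non-negative and
superadditive, by Lemma \ref{index} (ii). The same statement gives
$0\leq\int i_{hT}\,d\eta-h\int i_T\,d\eta\leq hn$ for all integers $h\geq1$.
Dividing by $h$ and letting $h\to\infty$, we find
\begin{equation}
\label{unif}
\int i_T\,d\eta\;\leq\;T\hat\mu(\eta)\;\leq\;\int i_T\,d\eta+n .
\end{equation}

Recall that the \emph{narrow} topology on probability measures is the one
defined by the integrals of bounded continuous functions. It is metrizable.

\begin{lem}
\label{cont}
For each $b\in\R$, the set $\mathscr{M}_b$ of invariant probability measures
with $\A(\eta)\leq b$ is narrowly compact, and $\hat\mu$ is continuous on it.
\end{lem}

\begin{proof}
Second moments are bounded on $\mathscr{M}_b$, so this set is tight. It is
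closed, because $\phi_t$ and $L$ are continuous and $L$ is bounded below. By
Prokhorov's theorem it is compact.

By Lemma \ref{index}, $\int f_T^2\,d\eta$ is bounded on $\mathscr{M}_b$ for
each $T$. Since $0\leq f_T-\min(f_T,R)\leq f_T^2/R$, the continuous functions
$\eta\mapsto\int\min(f_T,R)\,d\eta$ converge to $\eta\mapsto\int f_T\,d\eta$
uniformly on $\mathscr{M}_b$ as $R\to+\infty$. So the latter function is
continuous. By (\ref{unif}),
$|\hat\mu(\eta)-\frac1T\int f_T\,d\eta|\leq 2n/T$, so $\hat\mu$ too is a
uniform limit of continuous functions.
\end{proof}

For an integer $k\geq1$, the $k$-periodic solutions are the critical points of
the mean action
\[
\A_k(\gamma):=\frac1k\int_0^kL(t,\gamma,\dot\gamma)\,dt
\qquad\mbox{on}\qquad \Lambda_k:=W^{1,2}(\R/k\Z,M).
\]
Let $\ind_k(\gamma)$ be the Morse index of such a critical point. Normalized
time along the closed orbit $t\mapsto(t,\gamma(t),\dot\gamma(t))$ defines an
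invariant probability measure $\eta_\gamma$ with
$\A(\eta_\gamma)=\A_k(\gamma)$, and the asymptotic Maslov index of the orbit
is $\hat\mu(\eta_\gamma)$. The minimal period of this orbit of $\phi$ is the
least positive integer period of $\gamma$.

\begin{lem}
\label{periodic}
Every $k$-periodic solution $\gamma$ satisfies
$|\ind_k(\gamma)-k\hat\mu(\eta_\gamma)|\leq n$.
\end{lem}

\begin{proof}
The $k$-periodic fields along $\gamma$ which vanish at a given time have
codimension $n$. Hence $i_k(z)\leq\ind_k(\gamma)\leq i_k(z)+n$ at each point
$z$ of the orbit. Integrate with respect to $\eta_\gamma$ and compare with
(\ref{unif}) for $T=k$.
\end{proof}

\section{Concatenated cycles in the free loop space}

Throughout this section $M$ is simply connected, and homology and cohomology
have rational coefficients. Our goal is the following result.

\begin{prop}
\label{cycles}
There are integers $d_0\geq0$, $e\geq2$ and a number $\ell>0$ with the
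following property. For all integers $h,k\geq1$ and for $d=d_0+eh$, some
non-zero class in $H_d(\Lambda_k)$ is represented by a cycle consisting of
loops with $\|\dot\gamma\|_\infty\leq\ell d/k$.
\end{prop}

Let $\Lambda:=C^0(\R/\Z,M)$. The map $\gamma\mapsto\gamma(0)$ is a fibration
$\Lambda\to M$. Its fiber over a base point $q_0$ is the based loop space
$\Omega$, which is connected and has finite Betti numbers \cite{ser51}.
Concatenation of loops induces the associative Pontryagin product on
$H_*(\Omega)$. The \emph{doubling map}
\[
\psi:\Lambda\to\Lambda,\qquad\psi(\gamma)(t):=\gamma(2t),
\]
sends each fiber into itself.

Let $I\subset H^*(\Omega)$ be the ideal of classes of positive degree, and set
$I^0:=H^*(\Omega)$. Choose homogeneous classes $u_1,u_2,\dots\in I$, in order
of non-decreasing degree, which project to a basis of $I/I^2$. Let
$a_i\in H_*(\Omega)$ be the class of the same degree as $u_i$ which
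annihilates $I^2$ and satisfies $\scal{u_j,a_i}=\delta_{ij}$. A finite sequence
$\alpha=(\alpha_1\leq\dots\leq\alpha_N)$ is called \emph{admissible} if no
index of a generator of odd degree is repeated in it. We write
\[
|\alpha|:=N,\qquad u_\alpha:=u_{\alpha_1}\cdots u_{\alpha_N}\in H^*(\Omega),
\qquad a_\alpha:=a_{\alpha_1}\cdots a_{\alpha_N}\in H_*(\Omega),
\]
the empty product being $1$. The $u_i$ generate the graded commutative algebra
$H^*(\Omega)$, and those of odd degree have square zero. So $I^N$ is spanned
by the $u_\alpha$ with $\alpha$ admissible and $|\alpha|\geq N$.

\begin{lem}
\label{hopf}
\begin{enumerate}
\item The map $\psi^*$ acts on $I^j/I^{j+1}$ as multiplication by $2^j$.
\item If $\alpha,\beta$ are admissible and $|\alpha|\geq|\beta|$, then
$\scal{u_\alpha,a_\beta}\neq0$ if and only if $\alpha=\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa:\Omega^N\to\Omega$ be the concatenation map, and let $J$ be the
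ideal of classes of positive degree in
$H^*(\Omega^N)=H^*(\Omega)^{\otimes N}$. The restriction of $\kappa$ to each
factor is homotopic to the identity, so
\begin{equation}
\label{coprod}
\kappa^*u\equiv\pr_1^*u+\dots+\pr_N^*u\pmod{J^2},\qquad\forall u\in I.
\end{equation}
Taking $N=2$ and restricting to the diagonal, we get $\psi^*u\equiv2u$ modulo
$I^2$. This implies (i).

For (ii), take $N=|\beta|$, so that
$\scal{u_\alpha,a_\beta}=\scal{\kappa^*u_\alpha,
a_{\beta_1}\times\dots\times a_{\beta_N}}$. The cross product annihilates
every tensor having a factor in $I^2$, and in particular it annihilates
$J^{N+1}$. So the pairing vanishes if $|\alpha|>N$. If $|\alpha|=N$, then by
(\ref{coprod}) it equals
\[
\sum_\sigma\pm\scal{u_{\alpha_{\sigma(1)}},a_{\beta_1}}\cdots
\scal{u_{\alpha_{\sigma(N)}},a_{\beta_N}},
\]
where $\sigma$ runs over all permutations. This sum is zero unless
$\alpha=\beta$. When $\alpha=\beta$, the non-zero terms come from the
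permutations of equal indices. These move only classes of even degree, so all
such terms have the same sign.
\end{proof}

The next lemma provides a factor which can be repeated.

\begin{lem}
\label{even}
At least one of the generators $u_i$ has even degree.
\end{lem}

\begin{proof}
Suppose not. A homology class $a$ of positive degree annihilates $I^2$ exactly
when the diagonal map sends it to $a\otimes1+1\otimes a$. The diagonal map
respects Pontryagin products, so this property passes from the odd classes
$a_i,a_j$ to $a_ia_j+a_ja_i$. The latter class has even degree, so it also
annihilates all the generators, and hence it is zero. By Lemma \ref{hopf}
(ii), in each degree the matrix $(\scal{u_\alpha,a_\beta})$ is triangular with
non-zero diagonal. Since the $u_\alpha$ span $H^*(\Omega)$, the $a_\beta$ form
a basis of $H_*(\Omega)$. Thus $H_*(\Omega)$ is the exterior algebra on the
$a_i$.

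The contractible space of paths ending at $q_0$ fibers over $M$ with fiber
$\Omega$. Concatenation makes its homology spectral sequence, which starts
from $E^2=H_*(M)\otimes H_*(\Omega)$, a spectral sequence of right
$H_*(\Omega)$-modules \cite{ser51,bs53}. No differential arrives in the last
column, so $E^s_{n,*}$ is a subspace of
$E^2_{n,*}=[M]\otimes H_*(\Omega)\neq0$. We show by induction that it is
non-zero for every $s\geq2$.

Let $[M]\otimes a\in E^s_{n,*}$ be non-zero and homogeneous. Its differential
is represented by a finite sum $\sum x_j\otimes b_j$ with $\deg b_j>\deg a$.
The classes $a$ and $b_j$ lie in the exterior algebra on finitely many of the
$a_i$. Choose a homogeneous $a'$ in this subalgebra such that $aa'$ is a
non-zero element of its top degree. Then $b_ja'=0$ for all $j$, so
$[M]\otimes aa'$ is a non-zero element of $E^{s+1}_{n,*}$. We conclude that
$E^\infty_{n,*}=E^{n+1}_{n,*}\neq0$, which contradicts contractibility.
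\end{proof}

\begin{proof}[Proof of Proposition \ref{cycles}]
Let $u_{m+1}$ be the first generator of even degree. Let $e$ be its degree,
and let $d_0$ be the sum of the degrees of $u_1,\dots,u_m$. Given $h$, set
\[
\alpha:=(1,\dots,m,\underbrace{m+1,\dots,m+1}_{h}),\qquad N:=|\alpha|=m+h .
\]
The classes $u_\alpha$ and $a_\alpha$ have degree $d=d_0+eh\geq N$.

Every admissible $\beta$ satisfies $\beta_i\geq\min(i,m+1)$. Hence
$\deg u_\beta\geq d$ if $|\beta|\geq N$, and $\deg u_\beta>d$ if $|\beta|>N$.
In other words, $I^N$ vanishes in degrees less than $d$, and $I^{N+1}$
vanishes in degree $d$. By Lemma \ref{hopf} (i),
\begin{equation}
\label{eigen}
\psi^*u_\alpha=2^Nu_\alpha,\quad\mbox{and $2^N$ is not an eigenvalue of
$\psi^*$ on $H^j(\Omega)$ for $j<d$.}
\end{equation}

Consider the cohomology spectral sequence of $\Lambda\to M$, with
$E_2=H^*(M)\otimes H^*(\Omega)$. Since $\psi$ covers the identity of $M$, it
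acts on this spectral sequence, and its action on $E_2$ is
$\mathrm{id}\otimes\psi^*$. Suppose that $u_\alpha$ belongs to
$E_s^{0,d}\subset H^d(\Omega)$, as it does for $s=2$. Its differential $w$
satisfies $\psi^*w=2^Nw$ and lies in $E_s^{s,d-s+1}$, which is a subquotient
of $H^s(M)\otimes H^{d-s+1}(\Omega)$. By (\ref{eigen}), $w=0$. Therefore
$u_\alpha$ belongs to $E_\infty^{0,d}$, that is, it is the restriction of a
class in $H^d(\Lambda)$. Since $\scal{u_\alpha,a_\alpha}\neq0$, the image of
$a_\alpha$ in $H_d(\Lambda)$ is not zero.

It remains to choose representatives. Cycles representing $a_1,\dots,a_{m+1}$
are supported in a compact subset of $\Omega$. Fix a sufficiently fine
subdivision of $[0,1]$, and replace each loop in this set by the broken
geodesic with the same values at the division points. This does not change the
homology classes. The new cycles are continuous in the $W^{1,2}$ topology and
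lie in a set $B$ of based loops with speed at most some $\ell$, which depends
neither on $h$ nor on $k$. Running through $N$ loops of $B$ in succession, each
in time $k/N$, defines a continuous map $B^N\to\Lambda_k$ whose values have
speed at most $\ell N/k\leq\ell d/k$. Push forward by this map the cross
product of the cycles representing $a_{\alpha_1},\dots,a_{\alpha_N}$. The
resulting class in $H_d(\Lambda_k)$ is not zero, because the time rescaling
$\Lambda_k\to\Lambda$ sends it to the image of $a_\alpha$.
\end{proof}

\begin{rem}
The odd factors $a_1,\dots,a_m$ cannot be omitted. For $M=S^2$ one has
$H_*(\Omega)=\Q[a]$ with $\deg a=1$, and our classes are multiples of
$a^{2h+1}$. The class $2a^{2h}$ is the graded commutator of $a$ and
$a^{2h-1}$, so it vanishes in $H_*(\Lambda)$, where loops can be rotated.
\end{rem}

\section{Closed orbits and their limit measures}

We can now prove the theorem of Abbondandolo and Figalli.

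\begin{thm}
\label{main}
Let $M$ have finite fundamental group and let $L$ be of the form (\ref{lag}).
There is a constant $C$ such that, for every $r\geq0$, one or both of the
following hold:
\begin{enumerate}
\item Some contractible closed orbit with integer period has asymptotic Maslov
index $r$.
\item There are contractible closed orbits $\gamma_j$, with integer minimal
periods $k_j\to+\infty$ and with $\hat\mu(\eta_{\gamma_j})\to r$, such that
$(\eta_{\gamma_j})$ converges narrowly to an invariant probability measure
with finite second moment and asymptotic Maslov index $r$.
\end{enumerate}
In either case, some invariant probability measure $\eta$ on $\T\times TM$
with finite second moment satisfies
\[
\hat\mu(\eta)=r,\qquad\A(\eta)\leq C(1+r^2).
\]
\end{thm}

The functional $\A_k$ is of class $C^2$ and bounded below on the Hilbert
manifold $\Lambda_k$. It satisfies the Palais-Smale condition for the standard
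complete metric, see \cite{ben86} or the appendix of \cite{af07}. Its Hessian
at a critical point is Fredholm, and the nullity is at most $2n$ because the
kernel consists of Jacobi fields. Under these conditions the homological
minimax theorem \cite{vit88} reads as follows: if a non-zero class in
$H_d(\Lambda_k)$ is represented by a cycle on which $\A_k\leq b$, then $\A_k$
has a critical point $\gamma$ with
\begin{equation}
\label{minimax}
\A_k(\gamma)\leq b,\qquad\ind_k(\gamma)\leq d\leq\ind_k(\gamma)+2n .
\end{equation}
In the next lemma we apply it to the cycles of the previous section.

\begin{lem}
\label{orbits}
If $\pi_1(M)$ is finite, there is a constant $C$ such that for every $r\geq0$
and every integer $k\geq1$ some contractible $k$-periodic solution $\gamma_k$
satisfies
\[
|\hat\mu(\eta_{\gamma_k})-r|\leq\frac Ck,\qquad\A_k(\gamma_k)\leq C(1+r^2).
\]
\end{lem}

\begin{proof}
The universal cover of $M$ is closed. A $k$-periodic solution of the lifted
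system projects to a contractible one, with the same action and the same
indices $i_T$. So we may assume that $M$ is simply connected.

Apply Proposition \ref{cycles} with $h:=\lfloor rk/e\rfloor+1$, and set
$D:=d_0+e$. Then $0\leq d-rk\leq D$, so the loops of the cycle have speed at
most $\ell(r+D)$. By (\ref{quad}) and (\ref{minimax}), there is a $k$-periodic
solution $\gamma_k$ with
\[
\A_k(\gamma_k)\leq\ell^2(r+D)^2+c_0,\qquad|\ind_k(\gamma_k)-rk|\leq D+2n .
\]
Lemma \ref{periodic} now gives $|\hat\mu(\eta_{\gamma_k})-r|\leq(D+3n)/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ run over the primes larger than the order of $\pi_1(M)$, and let
$\gamma_p$ be given by Lemma \ref{orbits}. By Lemma \ref{cont}, along a
subsequence the measures $\eta_{\gamma_p}$ converge narrowly to an invariant
probability measure $\eta$ with
\[
\A(\eta)\leq C(1+r^2),\qquad\hat\mu(\eta)=\lim\hat\mu(\eta_{\gamma_p})=r .
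\]
Its second moment is finite by (\ref{quad}). This proves the last assertion.

The minimal period of the orbit $\gamma_p$ is either $p$ or $1$. If it is $p$
for infinitely many terms of the subsequence, then (ii) holds. Otherwise we
may assume that all the $\gamma_p$ are $1$-periodic. The class of
$\gamma_p|_{[0,1]}$ in $\pi_1(M)$ has trivial $p$-th power, so it is trivial by
the choice of $p$. By the action bound, (\ref{quad}) and (\ref{lip}), the
velocities $\dot\gamma_p(0)$ are bounded. Hence a further subsequence converges
in $C^1$ to a contractible $1$-periodic solution $\gamma$. Then
$\eta=\eta_\gamma$, and (i) holds.
\end{proof}

\begin{rem}
The proof shows that Theorem \ref{main} remains true if we require the orbit
in (i) to have period one, and the periods $k_j$ in (ii) to be prime, with
$|\hat\mu(\eta_{\gamma_j})-r|\leq C/k_j$.
\end{rem}

\end{document}
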